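# Effective descent for Heyting algebras, Heyting pretoposes and distributive lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghilardi and Zawadowski asked whether every regular epimorphism in the dual of the category of finitely presented Heyting algebras is an effective descent morphism. We prove that it is. The result extends to arbitrary Heyting algebras, and it holds in exactly six nontrivial varieties of them. We also prove a descent theorem for first-order intuitionistic logic, and we characterise the effective descent morphisms of Priestley spaces, answering a question of Janelidze and Sobral.

## 1. Problems and results

Let $p:E\to B$ be a morphism in a category $\mathsf C$ with pullbacks. A *descent datum* is a morphism $f:X\to E$ together with an action $\xi:X\times_BE\to X$. For morphisms $x:Z\to X$ and $e:Z\to E$ that agree over $B$, write $x\cdot e=\xi(x,e)$. The axioms are

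$$f(x\cdot e)=e,\qquad x\cdot fx=x,\qquad (x\cdot e)\cdot e'=x\cdot e'. \tag{1}$$

The comparison functor $\Gamma:\mathsf C/B\to\mathrm{Des}(p)$ sends $Q$ to $Q\times_BE$, with $(q,e)\cdot e'=(q,e')$. It is fully faithful exactly when $p$ is a pullback-stable regular epimorphism. If $\Gamma$ is an equivalence, $p$ is an *effective descent morphism*. Equivalently, pullback along $p$ is monadic. A regular category is *almost exact* if all its regular epimorphisms are effective descent morphisms. See [JST] for background.

### Heyting algebras

For a variety $\mathsf V$, let $\mathsf V_{fp}$ be the category of its finitely presented algebras. When $\mathsf V$ consists of all Heyting algebras, $\mathsf V_{fp}^{op}$ is regular. Ghilardi and Zawadowski [GZ] showed that it is not Barr-exact and asked whether it is almost exact. In 2026, Almeida and De Berardinis [AD] gave this property a logical formulation and proved it for the modal logic S5.

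**Theorem A.** *For a nontrivial variety $\mathsf V$ of Heyting algebras, the following are equivalent.*

1. *The dual of every injective homomorphism is an effective descent morphism in $\mathsf V^{op}$.*
2. *$\mathsf V_{fp}^{op}$ is almost exact.*
3. *The logic of $\mathsf V$ is one of* IPC, KC, LC, BD₂, G₃, CPC.

*Statement 1 also holds for the algebras of the modal logics* K, KT *and* S5.

The six logics are listed in Section 3. The case of intuitionistic logic IPC answers the question of [GZ]. The Boolean case CPC was known.

### First-order intuitionistic logic

Zawadowski [Za] proved a (lax) descent theorem for conservative functors of pretoposes, and Makkai [Mk] proved a descent theorem for Boolean pretoposes. For Heyting pretoposes, Pitts's interpolation theorem [P1] shows that the comparison functor is fully faithful. As far as I know, essential surjectivity has not been proved before.

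**Theorem B.** *If $I:T\to T'$ is a conservative morphism of small Heyting pretoposes, the comparison functor from $T$ to the category of objects of $T'$ with descent data is an equivalence.*

The definitions are in Section 4.

### Distributive lattices

Bounded distributive lattices are dual to Priestley spaces. Dias and Sobral [DS] began the study of descent for these spaces. Janelidze and Sobral [JS2] asked for a description of the effective descent morphisms. They obtained one for finite codomains, and for maps that are both open and order-open.

**Theorem C.** *A morphism $p:E\to B$ of Priestley spaces is an effective descent morphism if and only if:*

- **(C1)** *every $b_0\le b_1\le b_2$ in $B$ lifts to some $e_0\le e_1\le e_2$ in $E$; and*
- **(C2)** *for every nonempty closed chain $C\subseteq B$ without isolated points, there is a chain $D\subseteq E$ such that $p(D)$ contains a nonempty relatively open subset of $C$.*

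Condition (C1) is the known criterion for preorders [JS1]. Condition (C2) is new.

### Method

Our approach resembles the strategy by which Abbadini and Spada [AS] decided whether locally finite MV-algebras form a variety. They move a categorical criterion for algebraicity to a dual category of structured Boolean spaces. There they compute the relevant relations on underlying sets, obtain the topology from compactness, and check the remaining structure using cogenerators.

Here the criterion concerns monadicity of pullback. We form the quotient of a descent datum on points, and then ask whether it has enough clopen upsets.

For Heyting algebras there is an obstacle absent from [AS]: the underlying-set functor does not preserve pullbacks. We overcome it by using the fibre product of Kripke frames to choose points of the true pullback *naturally*. This fibre product is familiar from amalgamation proofs (see [Ms] and [Ye, §3.1]). In Theorem B, the fibre product of toposes takes its place.

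## 2. A descent criterion

Let $\mathsf V$ be a variety of Heyting algebras or of normal modal algebras. We work in $\mathsf V^{op}$.

An object $X$ has an algebra $A(X)$ and a Priestley space $|X|$ of prime filters, ordered by inclusion $\le$. This order is trivial in the modal case. The space $|X|$ is also a Kripke frame, whose relation is $\le$ in the Heyting case. By Esakia duality and Jónsson–Tarski duality:

- morphisms are the continuous p-morphisms;
- surjective morphisms correspond to injective homomorphisms;
- bijective morphisms are isomorphisms.

We write $h^*$ for the homomorphism dual to $h$.

A Kripke frame $W$ is a *$\mathsf V$-frame* if its algebra $W^+$ of upsets (respectively, subsets) lies in $\mathsf V$. Let $\beta W$ be the object with $A(\beta W)=W^+$, and define $\iota:W\to|\beta W|$ by $\iota(w)=\{U:w\in U\}$. Every p-morphism $W\to|X|$ extends along $\iota$ to a morphism $\beta W\to X$. Two morphisms out of $\beta W$ that agree on $\iota W$ are equal.

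We consider two hypotheses.

**(F)** For all morphisms $E\to B$ and $Z\to B$, the set $Z\otimes E:=|Z|\times_{|B|}|E|$ can be made a $\mathsf V$-frame so that both projections are p-morphisms. These choices can be made so that $h\times1:Z\otimes E\to Z'\otimes E$ is a p-morphism for every $h:Z\to Z'$ over $B$.

**(U)** For every formula $\varphi(\bar r,\bar s)$ there is a formula $\forall\bar s\,\varphi$ in the variables $\bar r$ such that, for all $\psi$ not containing $\bar s$,
$$\vdash\psi\to\varphi\quad\Longleftrightarrow\quad\vdash\psi\to\forall\bar s\,\varphi .$$

Write $A[S]$ for the free extension of $A\in\mathsf V$ by a set $S$ of variables.

**Lemma 2.1.** *Under (U), the map $A\to A[S]$ has a right adjoint $\forall$, natural in $A$.*

*Proof.* Let $t=\varphi(\bar a,\bar s)\in A[S]$ and put $c=(\forall\bar s\,\varphi)(\bar a)$. Then $c\le t$.

Present $A$ as a quotient of a free algebra whose variables are disjoint from $S$ and include $\bar r$, with $\bar r\mapsto\bar a$. Suppose the value of $\psi$ in $A$ is below $t$. Then $\vdash\delta\wedge\psi\to\varphi$ for some formula $\delta$ with value $1$ in $A$. By (U), the value of $\psi$ is below $c$.

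So $\forall t=c$, and this formula is natural in $A$. ∎

**Theorem 2.2.** *Assume (F) and (U). Every surjective $p:E\to B$ is an effective descent morphism in $\mathsf V^{op}$. If $A(B)$ and $A(E)$ are finitely presented, it is also one in $\mathsf V_{fp}^{op}$.*

*Proof.*

**Step 1: natural points of pullbacks.** The projections of $Z\otimes E$ induce a morphism $w_Z:\beta(Z\otimes E)\to Z\times_BE$. Put $\sigma_Z=w_Z\iota$. The point $\sigma_Z(z,e)$ lies over $z$ and $e$.

For $h:Z\to Z'$ over $B$, we have $(h\times1)w_Z=w_{Z'}\beta(h\times1)$. Indeed, the composites of the two sides with each projection agree on the image of $\iota$. Hence

$$(h\times1)\,\sigma_Z(z,e)=\sigma_{Z'}(hz,e). \tag{2}$$

The construction applies to every cospan, and gives:

**(W)** Two points with the same image lift to a common point of the pullback.

In particular, surjections are stable under pullback.

Each surjection $s$ is also the coequaliser of its kernel pair. By (W), a morphism equalising that pair is constant on the fibres of $s$. The induced map is continuous by compactness. It is a p-morphism because $s$ is a surjective p-morphism. Thus $\Gamma$ is fully faithful.

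Now fix a descent datum $(X,f,\xi)$. Put $N=X\times_BE$, let $d_0:N\to X$ be the projection, and let $d_1=\xi$. Both are morphisms over $B$. By (1), they form an internal equivalence relation, and

$$\xi(d_0\times1)=\xi(d_1\times1):N\times_BE\to X. \tag{3}$$

Define $Q$ by
$$A(Q)=\{a\in A(X):d_0^*a=d_1^*a\}.$$
This subalgebra contains the image of $A(B)$. We obtain a surjection $q:X\to Q$ over $B$ with $qd_0=qd_1$. We shall prove that the morphism of descent data
$$\kappa=(q,f):X\to Q\times_BE$$
is an isomorphism.

**Step 2: invariant interpolants.** *If $d_0^*b\le d_1^*a$, then $b\le c\le a$ for some $c\in A(Q)$.*

Choose a surjection $A(B)[S]\to A(E)$ extending $p^*$, and let $\Delta$ be the preimage of $1$. For $Z$ over $B$, the algebra $A(Z\times_BE)$ is the quotient of $A(Z)[S]$ that sends the image of $\Delta$ to $1$. The set $\Delta$ is closed under meets, and under $\Box$ in the modal case. So two elements $t,t'$ become equal in this quotient exactly when $\delta\wedge t=\delta\wedge t'$ for some $\delta\in\Delta$.

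Let $t\in A(X)[S]$ represent $\xi^*a$. By the hypothesis and (3), there is a single $\delta\in\Delta$ such that

$$\delta\wedge b\le t\ \text{ in }A(X)[S],\qquad \delta\wedge d_0^*t=\delta\wedge d_1^*t\ \text{ in }A(N)[S].$$

Here the $d_i^*$ fix the variables in $S$. They agree on $\delta$, so they agree on $\delta\to t$.

Put $c=\forall(\delta\to t)$. Naturality gives $c\in A(Q)$, and adjointness gives $b\le c$. Finally, $c\le\delta\to t$ yields $d_0^*c\le d_1^*a$ in $A(N)$. Pulling back along the common section $(1,f):X\to N$ of $d_0$ and $d_1$ gives $c\le a$.

**Step 3: the points of $Q$.** Write $x\sim y$ if $x=d_0n$ and $y=d_1n$ for some $n\in|N|$. This relation is closed. It is an equivalence relation, with transitivity following from (W). We claim that

$$qx=qy\quad\Longleftrightarrow\quad x\sim y. \tag{4}$$

Only the forward implication needs proof. Suppose $qx=qy$.

By Step 2, there are no $b\in x$ and $a\notin y$ with $d_0^*b\le d_1^*a$. The prime filter theorem therefore gives $n\in|N|$ with $x\le d_0n$ and $d_1n\le y$. Since $d_1$ is a p-morphism for $\le$, we may increase $n$ so that $d_1n=y$. Thus

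$$qx=qy\quad\Longrightarrow\quad x\le x'\sim y\ \text{ for some }x'. \tag{5}$$

The union of the classes of $x$ and $y$ is closed, so it has a maximal element $m$. By symmetry, assume $m\sim x$. Applying (5) to $m$ and $y$ gives $m\le m'\sim y$. Maximality forces $m=m'$, so $x\sim y$.

**Step 4: $\kappa$ is an isomorphism.** It is surjective because $\kappa\xi=q\times1$ is a pullback of the surjection $q$. By (W), monomorphisms are injective. It therefore suffices to show that $\kappa$ is monic.

For $(x,e)\in X\otimes E$, put $x*e=\xi\sigma_X(x,e)$. By (2) and (3),

$$(d_0n)*e=\xi(d_0\times1)\sigma_N(n,e)=\xi(d_1\times1)\sigma_N(n,e)=(d_1n)*e.$$

Hence, by (4), the point $x*e$ depends only on $qx$ and $e$.

Let $u,v:Z\to X$ satisfy $qu=qv$ and $fu=fv$. Write $w_Z=(\rho,\varepsilon)$. By (2), the morphisms $(u\rho)\cdot\varepsilon$ and $(v\rho)\cdot\varepsilon$ send $\iota(z,e)$ to $(uz)*e$ and $(vz)*e$ respectively. These points coincide, so the two morphisms are equal. Using (1),

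$$u\rho=\big((u\rho)\cdot\varepsilon\big)\cdot fu\rho=\big((v\rho)\cdot\varepsilon\big)\cdot fv\rho=v\rho .$$

Since $p$ is surjective, so is $\rho$. Hence $u=v$. This proves the first assertion.

**Step 5: finite presentation.** The full subcategory $\mathsf V_{fp}^{op}$ is closed under pullbacks. It remains to show that $A(Q)$ is finitely presented when $A(B)$, $A(E)$ and $A(X)$ are.

Choose a finitely generated subalgebra $A(Q')\subseteq A(Q)$ that contains the image of $A(B)$ and, together with the image of $A(E)$, generates $A(X)$. Then $Q\times_BE\to Q'\times_BE$ is injective. It is also surjective, being a pullback of $Q\to Q'$. Since $\Gamma$ reflects isomorphisms, $Q\cong Q'$.

Thus $A(Q)$ is finitely generated. Write it as a directed colimit, under $A(B)$, of finitely presented algebras $A(Q_i)$ with surjective transition maps. Then $A(X)$ is the directed colimit of the finitely presented algebras $A(Q_i\times_BE)$, again along surjections.

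For fixed $i$, the kernel of $A(Q_i\times_BE)\to A(X)$ is finitely generated, so it is killed at some stage $j$. Then $\Gamma Q\to\Gamma Q_j$ is invertible, and $Q\cong Q_j$. ∎

## 3. Proof of Theorem A

The six logics are listed below. In each row, the dual frames of the algebras satisfy the stated condition, and every poset satisfying it is a $\mathsf V$-frame.

| Logic | Axioms added to IPC | Condition |
|---|---|---|
| IPC | none | none |
| KC | $\neg r\vee\neg\neg r$ | each ${\uparrow}z$ has a greatest element |
| LC | $(r\to s)\vee(s\to r)$ | each ${\uparrow}z$ is a chain |
| BD₂ | $r\vee(r\to(s\vee\neg s))$ | no three-element chain |
| G₃ | those of KC and BD₂ | each ${\uparrow}z$ has at most two elements |
| CPC | $r\vee\neg r$ | trivial order |

Maksimova [Ms] proved that exactly seven consistent superintuitionistic logics have Craig interpolation. They are these six and the logic LV of the three-element fork.

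### Uniform interpolation

All six logics satisfy (U). They also have the dual interpolants $\exists\bar s\,\varphi$, characterised by $\vdash\varphi\to\psi\iff\vdash(\exists\bar s\,\varphi)\to\psi$ for $\psi$ not containing $\bar s$.

For IPC this is Pitts's theorem [P3]. For the last four logics it follows from Craig interpolation and local finiteness.

For KC, put $w(\bar s)=\bigwedge_i(\neg s_i\vee\neg\neg s_i)$. In any Heyting algebra, the elements satisfying $\neg a\vee\neg\neg a=1$ form a subalgebra. This gives the standard fact that KC proves $\chi(\bar t)$ exactly when IPC proves $w(\bar t)\to\chi$. The required interpolants are therefore the IPC interpolants $\forall\bar s(w(\bar s)\to\varphi)$ and $\exists\bar s(w(\bar s)\wedge\varphi)$.

Property (U) also holds for K [Gh] and KT [Bi]. It holds for S5 by local finiteness and Craig interpolation.

### Verification of (F)

**IPC, KC, CPC, K, KT and S5.** Use the product relation on $Z\otimes E$. Given $(z,e)$ and a successor of $z$, its image in $B$ lifts to a successor of $e$. So the first projection is a p-morphism, and likewise the second. The map $h\times1$ is a p-morphism because $h$ is.

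Reflexivity, symmetry, antisymmetry and transitivity are inherited. For KC, the pair of greatest elements above $z$ and $e$ is the greatest element above $(z,e)$.

**BD₂ and G₃.** Put $(z,e)\preceq(z',e')$ if the pairs are equal, or if $z\le z'$, $e\le e'$, and both $z'$ and $e'$ are maximal. This order satisfies the relevant condition in the table.

A p-morphism preserves maximal points. Moreover, any lift of a maximal point can be replaced by a maximal point above it. These two facts show that the projections and $h\times1$ are p-morphisms.

**LC.** For $b$ above the image of $z$, let $M_b(z)$ be the greatest point of ${\uparrow}z$ over $b$. Similarly, let $m_b(e)$ be the least point of ${\uparrow}e$ over $b$. These exist because the sets in question are nonempty closed chains. For $(z',e')$ over $b'$, define

$$(z,e)\preceq(z',e')\iff z\le z',\ \ e\le e',\ \text{ and }\ \big(z'=M_{b'}(z)\text{ or }e'=m_{b'}(e)\big).$$

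For $z'\ge z$, the condition $z'=M_{b'}(z)$ just says that $z'$ is maximal in its fibre over $B$. Also,

$$m_{b''}(e')=m_{b''}(e)\quad\text{whenever } e\le e' \text{ and } pe'<b''. \tag{6}$$

The relation is reflexive and antisymmetric. For transitivity, let $(z,e)\preceq(z',e')\preceq(z'',e'')$. We may assume that $z''$ is not maximal in its fibre, so $e''=m_{b''}(e')$. If $b'<b''$, apply (6). If $b'=b''$, then $z'$ is not maximal in its fibre either, and $e''=e'=m_{b'}(e)$.

The successors of $(z,e)$ over a fixed $b'$ form a $\preceq$-chain. First the $Z$-coordinate increases, with the $E$-coordinate fixed at $m_{b'}(e)$. Then the $E$-coordinate increases, with the $Z$-coordinate fixed at $M_{b'}(z)$. Successors over different points of $B$ are comparable by (6). So $Z\otimes E$ is an LC-frame.

The projections are p-morphisms: lift $z'\ge z$ to $(z',m_{b'}(e))$, and lift $e'\ge e$ to $(M_{b'}(z),e')$. Finally, $h\times1$ is a p-morphism because $h$ is one and $hM_b(z)=M_b(hz)$.

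### Statement 3 implies statements 1 and 2

Theorem 2.2 now gives statement 1, including its modal version.

A subalgebra of the finitely presented algebra $F(\bar r)/\alpha$ generated by terms $t_1,\dots,t_n$ is presented by
$$\exists\bar r\,\Big(\alpha\wedge\bigwedge_i(s_i\leftrightarrow t_i)\Big).$$
Hence every morphism of $\mathsf V_{fp}^{op}$ factors as a surjection followed by a monomorphism. By Theorem 2.2, surjections are effective descent morphisms, and so are pullback-stable regular epimorphisms. Therefore the category is regular, its regular epimorphisms are the surjections, and it is almost exact.

### Each of statements 1 and 2 implies statement 3

Every superintuitionistic logic has the Beth definability property [Kr], so epimorphisms in $\mathsf V_{fp}$ are surjective. Monomorphisms in $\mathsf V_{fp}$ are injective. Under statement 2, the factorisations given by regularity are therefore the ordinary image factorisations. In particular, images are finitely presented, and injections are dual to effective descent morphisms.

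Assume statement 1 or 2, and suppose $\vdash\varphi(\bar r,\bar s)\to\psi(\bar s,\bar t)$. Let $H=F(\bar r,\bar s)/\varphi$, and let $H_0$ be its subalgebra generated by $\bar s$. The inclusion is dual to a pullback-stable regular epimorphism, so $H_0[\bar t]\to H[\bar t]$ is injective.

Thus $\psi=1$ in $H_0[\bar t]$. This gives a formula $\chi(\bar s)$ with $\vdash\varphi\to\chi$ and $\vdash\chi\to\psi$. So the logic has Craig interpolation, and by Maksimova's theorem it remains to exclude LV.

The variety of LV is locally finite. Its finite rooted frames are the point, the two-element chain $B$, and the fork $E=\{r,m_0,m_1\}$ with root $r$. Let $p:E\to B$ identify $m_0$ and $m_1$, and let $\tau:E\to E$ exchange them.

Suppose $Z$ is finite and $e,e':Z\to E$ satisfy $pe=pe'$. On each ${\uparrow}z$, these maps are either both constant at maximal points or both isomorphisms onto $E$. So exactly one of $e'=e$ and $e'=\tau e$ holds on ${\uparrow}z$. This partitions $Z$ into two upsets, compatibly with precomposition.

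Let $X=\{r_0,r_1,m_0,m_1\}$, with each $r_i$ below each $m_j$. Let $f:X\to E$ identify the two roots. Let $\tilde\tau:X\to X$ exchange the two roots and also the two maximal points.

For $x:Z\to X$ and $e:Z\to E$ over $B$, define $x\cdot e$ to be $x$ on the part where $e=fx$, and $\tilde\tau x$ on the part where $e=\tau fx$. All pullbacks involved are finite, so this defines an action $\xi$. It satisfies (1) because $f\tilde\tau=\tau f$ and $\tilde\tau^2=1$.

If this datum were $\Gamma Q$, the projection $q:X\to Q$ would satisfy $q\tilde\tau=q$, so $qr_0=qr_1$. The two distinct sections $E\to X$ of $f$ would then have equal composites with both $q$ and $f$. This contradicts $X=Q\times_BE$. ∎

## 4. Proof of Theorem B

In this section, pushouts and pullbacks are bicategorical, and we suppress their canonical isomorphisms.

Let $T_2=T'+_TT'$ and $T_3=T'+_TT'+_TT'$ be pushouts of Heyting pretoposes, with coprojections $i_0,i_1:T'\to T_2$. An *object with descent data* is an object $X\in T'$ with an isomorphism $\theta:i_0X\to i_1X$ satisfying $\theta_{12}\theta_{01}=\theta_{02}$ in $T_3$. Morphisms are the morphisms of $T'$ that commute with these isomorphisms. The comparison functor is $\Gamma A=(IA,\mathrm{id})$.

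We use three published results.

**The topos of filters** [P1, P2]. The category of filters of $T$ has objects $(A,\mathcal F)$, where $\mathcal F$ is a filter of subobjects of $A$. A morphism from $(A,\mathcal F)$ to an object of $T$ is a germ of morphisms defined on members of $\mathcal F$. Sheaves on this category, for its subcanonical finite-cover topology, form a topos $\Phi T$. The embedding $T\to\Phi T$ is a fully faithful Heyting functor.

A Heyting functor $I:T\to T'$ induces, pseudofunctorially, an open geometric morphism $\Phi T'\to\Phi T$. Its inverse image sends $(A,\mathcal F)$ to $IA$ with the filter generated by $I\mathcal F$. It is surjective when $I$ is conservative.

**Interpolation** [P1]. If $S,S'$ are subobjects of $IA$ with $i_0S\le i_1S'$, then $S\le IS_0\le S'$ for some subobject $S_0$ of $A$.

**Open maps** [JT]. Inverse images of open geometric morphisms are Heyting functors. Open morphisms and open surjections are stable under pullback. For an open surjection $\mathcal E\to\mathcal B$, inverse image identifies $\mathcal B$ with the category of objects of $\mathcal E$ carrying descent data over $\mathcal E\times_{\mathcal B}\mathcal E$.

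Let $p:\mathcal E=\Phi T'\to\mathcal B=\Phi T$ be the open surjection induced by $I$. Fix $(X,\theta)$.

Two open morphisms $a,b:\mathcal H\to\mathcal E$ over $\mathcal B$ induce a Heyting functor $T_2\to\mathcal H$. Let $\theta_{a,b}:a^*X\to b^*X$ be the image of $\theta$. For open $a,b,c,r$,

$$\theta_{b,c}\,\theta_{a,b}=\theta_{a,c},\qquad r^*\theta_{a,b}=\theta_{ar,br}. \tag{7}$$

Let $\pi_0,\pi_1$ be the projections of $\mathcal E\times_{\mathcal B}\mathcal E$, and put $\eta=\theta_{\pi_0,\pi_1}$. The projections from the triple fibre product to the double one are open. So, by (7), $\eta$ satisfies the cocycle condition for $p$.

The pairing $(a,b)$ of two open morphisms need not be open. The next lemma, the counterpart of Step 4 above, shows that $\eta$ nevertheless determines $\theta$.

**Lemma 4.1.** *For all open $a,b:\mathcal H\to\mathcal E$ over $\mathcal B$, we have $\theta_{a,b}=(a,b)^*\eta$.*

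*Proof.* If $(a,b)$ is open, this follows from (7).

In general, let $\rho,\varepsilon$ be the projections of $\mathcal H\times_{\mathcal B}\mathcal E$. Both are open, and $\rho$ is surjective. The morphisms $(a\rho,\varepsilon)$ and $(b\rho,\varepsilon)$ are pullbacks of $a$ and $b$, so they are open. Applying the cocycle conditions for $\theta$ and for $\eta$,

$$\rho^*\theta_{a,b}=\theta_{b\rho,\varepsilon}^{-1}\,\theta_{a\rho,\varepsilon}=\big((b\rho,\varepsilon)^*\eta\big)^{-1}\circ(a\rho,\varepsilon)^*\eta=\rho^*(a,b)^*\eta .$$

Since $\rho^*$ is faithful, the lemma follows. ∎

**Lemma 4.2.** *There is a morphism $g:\Gamma A\to(X,\theta)$ that is epic in $T'$.*

*Proof.* By [JT], we may identify $(X,\eta)$ with $p^*Y$ and its canonical descent datum, for some $Y\in\mathcal B$.

Let $s:(A,\mathcal F)\to Y$ be a morphism from a representable object. Then $p^*s$ is the germ of a morphism $g_s:IA_s\to X$, with $A_s\in\mathcal F$. Moreover,
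$$\eta\circ\pi_0^*p^*s=\pi_1^*p^*s.$$

Pull this equation back along $(a,b)$, where $a,b:\Phi T_2\to\mathcal E$ are induced by $i_0,i_1$. By Lemma 4.1, $(a,b)^*\eta=\theta_{a,b}=\theta$. Hence $\theta\circ i_0g_s$ and $i_1g_s$ have the same germ along the filter generated by the image of $\mathcal F$. After shrinking $A_s$ within $\mathcal F$, they are equal. Thus $g_s$ is a morphism $\Gamma A_s\to(X,\theta)$.

The morphisms $s$ are jointly epic, and $p^*s$ factors through $g_s$. So the $g_s$ are jointly epic in $\mathcal E$. Since $X$ is representable and the topology is generated by finite covers, finitely many of them are jointly epic. They are then jointly epic in $T'$. Take $A$ to be the coproduct of the corresponding $A_s$. ∎

*Proof of Theorem B.* By interpolation, every subobject $S\le IA$ with $i_0S=i_1S$ has the form $IS_0$.

Apply this to the graph of a morphism $\Gamma A\to\Gamma A'$. By conservativity, the resulting relation in $T$ is the graph of a morphism. So $\Gamma$ is full. It is faithful by conservativity.

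Now take $g$ as in Lemma 4.2. Its kernel relation is invariant in the same sense, so it equals $IR$ for some $R\le A\times A$. By conservativity, $R$ is an equivalence relation. Thus $g$ induces an isomorphism $I(A/R)\to X$. This isomorphism respects the descent data, because $g$ does and $i_0I$ preserves the epimorphism $A\to A/R$. Hence $(X,\theta)\cong\Gamma(A/R)$. ∎

## 5. Proof of Theorem C

A *compact ordered space* is a compact Hausdorff space $T$ with a closed partial order. The upset and the downset generated by a closed subset are closed.

A *pair* $(F,G)$ in $T$ consists of a closed upset $F$ and a closed downset $G$ that are disjoint. A closed set $Z\subseteq T$ *separates* this pair if some relatively clopen upset $W$ of $Z$ contains $F\cap Z$ and misses $G$. In that case

$$\big(F\cup{\uparrow}W,\ G\cup{\downarrow}(Z\setminus W)\big) \tag{8}$$

is again a pair, and its two members cover $Z$.

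By compactness, a closed Priestley subspace separates every pair. The space $T$ is Priestley exactly when it separates every pair.

### Four lemmas

**Lemma 5.1.** *If $Z$ separates $(F,G)$, then so does every closed subset of some open neighbourhood of $Z$.*

*Proof.* Since the order is closed, the two compact sets in (8) have open neighbourhoods $U,V$ such that $u\not\le v$ for all $u\in U$ and $v\in V$. For closed $Z'\subseteq U\cup V$, the set $U\cap Z'$ witnesses separation. ∎

**Lemma 5.2.** *Let $Z\subseteq T$ be a closed Priestley subspace. If every point outside $Z$ has a clopen Priestley neighbourhood, then $T$ is Priestley.*

*Proof.* Given a pair, take an open $O\supseteq Z$ as in Lemma 5.1. Cover $T\setminus O$ by clopen Priestley sets $T_1,\dots,T_k$, and let $T_0\subseteq O$ be the complement of their union.

Use (8) to enlarge the pair so that it covers $T_0$, then $T_1$, and so on. The final pair covers $T$, so its first member is a clopen upset separating the original pair. ∎

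For a map $g:T\to B$ and a subset $C\subseteq B$, write $T_C=g^{-1}(C)$.

**Lemma 5.3.** *Let $g:T\to B$ be continuous and monotone, with $B$ Priestley. If $T_C$ is Priestley for every closed chain $C$, then $T$ is Priestley.*

*Proof.* Suppose $T$ does not separate some pair. By Lemma 5.1, compactness and Zorn's lemma, there is a minimal closed $C\subseteq B$ such that $T_C$ does not separate it.

This $C$ is not a chain. So there are clopen upsets $U_1,U_2$ of $C$ with both $U_1\setminus U_2$ and $U_2\setminus U_1$ nonempty. By minimality, there are separating sets $W_1$ over $C\setminus(U_2\setminus U_1)$ and $W_2$ over $C\setminus(U_1\setminus U_2)$. Define $W\subseteq T_C$ to be

- $W_1\cap W_2$ over $C\setminus(U_1\cup U_2)$;
- $W_1$ over $U_1\setminus U_2$;
- $W_2$ over $U_2\setminus U_1$;
- $W_1\cup W_2$ over $U_1\cap U_2$.

No point of the second region is comparable with a point of the third. Hence $W$ is a clopen upset of $T_C$ separating the pair, a contradiction. ∎

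**Lemma 5.4.** *Let $g:T\to S$ be continuous and monotone, and let $p:D\to S$ be a surjective morphism of Priestley chains. If $T\times_SD$ is Priestley, so is $T$.*

*Proof.* Let $(F,G)$ be a pair in $T$. The subspace $T\times_SD$ separates the pair $(F\times D,G\times D)$ in $T\times D$.

For a finite partition $\mathcal P$ of $S$ into clopen intervals, let $Z_{\mathcal P}$ consist of the $(t,d)$ with $gt$ and $pd$ in the same block. These closed sets form a down-directed family with intersection $T\times_SD$. By Lemma 5.1, some $Z_{\mathcal P}$ separates the pair.

Choose $d_J\in D$ over each block $J$. The map $T\to Z_{\mathcal P}$ sending $t\in T_J$ to $(t,d_J)$ is continuous. It is monotone because $D$ is a chain. Pulling back the separating set along it separates $(F,G)$. ∎

### Sufficiency

Assume (C1) and (C2), and let $(X,f,\xi)$ be a descent datum. Pullbacks of Priestley spaces are computed on underlying sets.

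Put $x\sim y$ if $pfx=pfy$ and $y=x\cdot fy$. This is a closed equivalence relation, so $Q=X/{\sim}$ is compact Hausdorff. Give $Q$ the image of the order of $X$, which is a closed reflexive relation.

The map $X\to Q\times_BE$ is a continuous bijection, hence a homeomorphism. It preserves the relation. It also reflects it: if $x\sim y\le y'\sim x'$ and $fx\le fx'$, then
$$x=y\cdot fx\le y'\cdot fx'=x'.$$

By (C1), two consecutive relations in $Q$ lift to $X$, so the relation on $Q$ is transitive. Each fibre of $Q\to B$ is isomorphic to a fibre of $f$. So the relation is antisymmetric, and $Q$ is a compact ordered space with Priestley fibres.

We show that $Q$ is Priestley. By Lemma 5.3, it suffices to treat $Q_C$ for a closed chain $C\subseteq B$. Let $S$ be the closed set of points of $C$ having no relatively clopen neighbourhood $V$ with $Q_V$ Priestley. For $V$ clopen in $C$, Lemma 5.2 gives

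$$Q_{S\cap V}\text{ is Priestley}\ \Longrightarrow\ Q_V\text{ is Priestley}\ \Longrightarrow\ S\cap V=\varnothing. \tag{9}$$

Since the fibres are Priestley, (9) shows that $S$ has no isolated points.

Suppose $S\neq\varnothing$. By (C2), there are a clopen $V\subseteq C$ meeting $S$ and a chain $D\subseteq E$ with $p(D)=S\cap V$. Replacing $D$ by its closure, we may assume that $D$ is closed. The space $Q\times_BD\cong f^{-1}(D)$ is Priestley. By Lemma 5.4, so is $Q_{S\cap V}$, contradicting (9).

Hence $S=\varnothing$, and (9) with $V=C$ shows that $Q_C$ is Priestley.

Thus $X\cong\Gamma Q$. Since $p$ lifts comparable pairs, the quotient construction applied to $\Gamma Q'$ returns $Q'$ for every Priestley space $Q'$ over $B$. Both isomorphisms are natural, so $\Gamma$ is an equivalence.

### Necessity

Suppose $p$ is an effective descent morphism.

First, $p$ lifts every relation $b_0\le b_1$. Otherwise, consider the bijection from the two-point antichain to the two-point chain, both lying over $b_0,b_1$. It would become invertible after pullback, although $\Gamma$ reflects isomorphisms. In particular, $p$ is surjective.

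This yields the following test.

> Let $Q$ be a compact Hausdorff space with a closed reflexive relation and a continuous relation-preserving map to $B$. If $Q\times_BE$ is Priestley, then $Q$ is Priestley.

Indeed, $Q\times_BE$ carries a descent datum, so it is isomorphic to $\Gamma Q'$ for a Priestley space $Q'$. Since $p$ lifts comparable pairs, both $Q$ and $Q'$ are its quotient by $\sim$, with the quotient topology and the image relation.

**Condition (C1).** Suppose $b_0\le b_1\le b_2$ does not lift. Let $Q=\{0,1,2\}$ lie over these points, with the relation consisting of the diagonal, $(0,1)$ and $(1,2)$. The relation on $Q\times_BE$ is a partial order, since the triple has no lift. By Lemma 5.2, this space is Priestley. But the relation on $Q$ is not transitive, contradicting the test.

**Condition (C2).** Suppose (C2) fails for $C$. We adapt Stralka's example [St]. Let $Q$ be $C$ with the relation
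$$c\sqsubseteq c'\iff c\le c'\text{ and no point of }C\text{ lies strictly between them}.$$
This relation is closed. It is a partial order, since two consecutive strict steps would make the middle point isolated.

The space $Q$ is not Priestley. To see this, let $U$ be a clopen $\sqsubseteq$-upset, and suppose $c\in U$ and $c<c'\notin U$. Let $a$ be the greatest point of $U\cap[c,c']$, and let $a'$ be the least point of $[a,c']\setminus U$. Then $a\sqsubseteq a'$, a contradiction. So every clopen $\sqsubseteq$-upset is a $\le$-upset. Yet $\sqsubseteq$ is strictly smaller than $\le$, because $C$ is infinite.

On the other hand, $Q\times_BE$ is Priestley. It is the space $p^{-1}(C)$, ordered by
$$e\sqsubseteq e'\iff e\le e'\text{ and }pe\sqsubseteq pe'.$$
By Lemma 5.3, applied to its projection to $E$, it suffices to check Priestley separation on each closed $\le$-chain $D\subseteq p^{-1}(C)$.

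Let $e\not\sqsubseteq e'$ in $D$. If $e\not\le e'$, a clopen upset of $E$ separates them. Otherwise the open interval $(pe,pe')$ of $C$ is nonempty. Since (C2) fails, it contains a point $z\notin p(D)$. The set $\{d\in D:pd<z\}$ is clopen in $D$, contains $e$, and omits $e'$. It is a $\sqsubseteq$-upset, because a $\sqsubseteq$-step in $D$ can neither land over $z$ nor pass it.

This contradicts the test and proves Theorem C. ∎

**Corollary 5.5.** *A morphism of Priestley spaces that lifts all finite chains is an effective descent morphism. For no fixed $n$ is it sufficient to lift all chains with at most $n$ elements.*

*Proof.* If all finite chains lift, then every chain lifts, by compactness of the product of its fibres. So (C1) and (C2) hold.

For the second assertion, let $B$ be the Cantor set with its usual order. Let $P=\{\bar b\in B^n:b_1\le\dots\le b_n\}$, with the trivial order. Put $E=P\times\{1<\dots<n\}$ and $p(\bar b,i)=b_i$. Then $p$ lifts all chains with at most $n$ elements. Every chain in $E$ is finite, so (C2) fails for $C=B$. ∎
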